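\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand\Pr{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Hrnp{H^r_{n,p}}
\newcommand\Hrnsp{H^r_{n-s,p}}
\newcommand\ind[1]{\mathbf{1}_{#1}}

\begin{document}
\title{Counting connected hypergraphs via a single integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan determined the asymptotic number of connected $r$-uniform
hypergraphs with $s$ labelled vertices and nullity $t$, for fixed $r$ and every
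$t\to\infty$ with $t=o(s)$. Their proof passes through a central limit theorem for
the giant component of a random hypergraph and two smoothing arguments.
We give a short, self-contained proof of their theorem. Adapting a formula of
de Panafieu for graphs, we write a closely related count exactly as an integral over a
three-dimensional torus, and evaluate it by dominated convergence.
The same calculation gives their bivariate local limit theorem for the giant component.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of a theorem of Bollob\'as and
Riordan~\cite{BR}. The theorem has an enumerative form, which we state here, and a
probabilistic form, which we state in Section~\ref{sec_prob}. We shall prove both.

A connected $r$-uniform hypergraph with $s$ vertices and $m$ edges has \emph{nullity}
$t=(r-1)m-s+1$ and \emph{excess} $k=t-1$. Let $C_r(s,t)$ be the number of connected
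$r$-uniform hypergraphs on $[s]=\{1,\ldots,s\}$ with nullity $t$, and let
$P_r(s,t)=C_r(s,t)\big/\binom{\binom{s}{r}}{m}$ be the proportion of $m$-edge hypergraphs
on $[s]$ that they form.

For graphs, the asymptotic behaviour of these numbers was settled by Bender, Canfield and
McKay~\cite{BCM}, following work of Wright (see~\cite{Wright}) and others.
For $r\ge3$, Karo\'nski and \L uczak~\cite{KL97} treated $t=o(\log s/\log\log s)$,
Andriamampianina and Ravelomanana~\cite{AR} outlined an extension to $t=o(s^{1/3})$, and
Behrisch, Coja-Oghlan and Kang~\cite{BCK2} treated $t=\Theta(s)$.
Sato and Wormald~\cite{SW} covered most of the intermediate range for $r=3$.
Bollob\'as and Riordan covered all of it for every $r$ in~\cite{BR}, and
dealt with $t/s\to\infty$ in~\cite{BRdense}.

For $0<\rho<1$ let
\[
 \Psi_r(\rho) = -\frac{r-1}{r}\,\frac{\log(1-\rho)}{\rho}\,
 \frac{1-(1-\rho)^r}{1-(1-\rho)^{r-1}} -1.
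\]
With $q=r-1$ and $x=-\log(1-\rho)$, this reads
\begin{equation}\label{coth}
 \Psi_r(\rho)+1=\frac1r\left(q\cdot\frac x2\coth\frac x2+\frac{qx}2\coth\frac{qx}2\right).
\end{equation}
As $z\coth z$ increases from $1$ to $\infty$ on $(0,\infty)$, the function $\Psi_r$ is an
increasing bijection from $(0,1)$ to $(0,\infty)$.

\begin{theorem}[Bollob\'as and Riordan~\cite{BR}]\label{thenum}
Fix $r\ge2$. Suppose that $s\to\infty$, that $t=t(s)\to\infty$ with $t=o(s)$, and that
$m=(s+t-1)/(r-1)$ is an integer. Define $\rho$ by $\Psi_r(\rho)=(t-1)/s$. Then
\begin{equation}\label{Cform}
 C_r(s,t) \sim \frac{\sqrt{3}}{2\sqrt{\pi}}\, \frac{r-1}{\sqrt{s}}
 \left( \frac{ e \bigl(1-(1-\rho)^r\bigr) s^r }{m\, r!\, \rho^r} \right)^m
 \bigl( \rho(1-\rho)^{(1-\rho)/\rho}\bigr)^s
\end{equation}
and
\begin{equation}\label{Pform}
 P_r(s,t) \sim e^{r/2+\ind{r=2}} \sqrt{\frac{3(r-1)}{2}}
 \left(\frac{1-(1-\rho)^r}{\rho^r}\right)^m
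 \bigl( \rho(1-\rho)^{(1-\rho)/\rho}\bigr)^s.
\end{equation}
\end{theorem}

Our proof assumes nothing about random hypergraphs and no earlier enumerative result.
It uses the basic rules for exponential generating functions, Lagrange inversion,
Stirling's formula and dominated convergence, and it treats all $r$ and $t$ at once.

\section{Probabilistic reformulation}\label{sec_prob}

Let $\Hrnp$ be the random $r$-uniform hypergraph on $[n]$ whose edges appear independently
with probability $p$. Write $L_1$ and $N_1$ for the order and nullity of its largest component,
with ties broken by any rule. Given $\la>1$, define $\rho\in(0,1)$ and $\rho^*$ by
\begin{equation}\label{ladef}
 \la=\frac{-(r-1)\log(1-\rho)}{1-(1-\rho)^{r-1}}
 \qquad\text{and}\qquad
 \rho^*=\frac{\la}{r}\bigl(1-(1-\rho)^r\bigr)-\rho.
\end{equation}
These are the quantities called $\rho_{r,\la}$ and $\rho^*_{r,\la}$ in~\cite{BR}.

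\begin{theorem}[Bollob\'as and Riordan~\cite{BR}]\label{thprob}
Fix $r\ge2$, and let $p=\la(r-2)!\,n^{-r+1}$, where $\la=1+\eps$, $\eps\to0$ and
$\eps^3n\to\infty$. Put $\sigma=\sqrt{2n/\eps}$ and $\sigma_*=\sqrt{10\eps^3n/3}/(r-1)$.
If $s=\rho n+a\sigma$ and $t=\rho^*n+b\sigma_*$ are integers, where $a=a(n)$ and $b=b(n)$ are bounded
and $r-1$ divides $s+t-1$, then
\begin{equation}\label{llt}
 \Pr(L_1=s,\,N_1=t)\sim\frac{\sqrt6}{8\pi}\,\frac{(r-1)^2}{\eps n}
 \exp\left(-\frac54\bigl(a^2-2\sqrt{3/5}\,ab+b^2\bigr)\right).
\end{equation}
\end{theorem}

\subsection{Related work}

In~\cite{BR}, Theorem~\ref{thenum} is deduced from Theorem~\ref{thprob}. That theorem is
obtained by smoothing the central limit theorem of~\cite{BRmart}, first in $N_1$ and then, by a long
argument with marked vertices and random forests, in $L_1$. We know of no other proof
covering the whole range when $r\ge3$. For graphs, the Bender--Canfield--McKay formula has
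further proofs by Pittel and Wormald~\cite{PW}, who count cores and attach forests, and by
van der Hofstad and Spencer~\cite{HS}, who use breadth-first search.
The argument of Sato and Wormald~\cite{SW} for $r=3$ follows~\cite{PW}.

The work closest to ours is that of de Panafieu~\cite{dP16,dP19} on graphs with excess
$k=\Theta(s)$. He expresses the generating function of cores of excess $k$ as a coefficient
in a power with exponent $-k-1/2$, attaches trees, divides out the unicyclic components,
and applies the saddle-point method. We follow this plan, and Lemma~\ref{lexact}
is a bipartite analogue of his formula. He also disposes of disconnected graphs by using the
factorial growth in $k$, an idea found in Bender~\cite{Bender}, and we do the same.
Weighted multigraphs were used systematically by Janson, Knuth, \L uczak and
Pittel~\cite{JKLP}, and their hypergraph version, with its generating function for trees,
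appears in~\cite{dP15}.

We add three things to this plan. We take the core of the \emph{incidence graph}, which gives a
closed formula for every $r$. We control the saddle point when $k=o(s)$, where it approaches
a singularity, so that the usual theorems on large powers do not apply.
Finally, we use two simple switchings to show that in this range degenerate and repeated edges
can be ignored.

\subsection{Organization of the rest of the paper}

Section~\ref{sec_key} reduces the problem to two propositions. The exact formula is derived in
Section~\ref{sec_exact}, and the propositions are proved in Sections~\ref{sec_saddle}
and~\ref{sec_bad}. We then read off Theorem~\ref{thenum} in Section~\ref{sec_enum}, and
Theorem~\ref{thprob} in Section~\ref{sec_llt}.

\section{The key ingredients}\label{sec_key}

From now on $r\ge2$ is fixed and $q=r-1$.

\subsection{Configurations}

A \emph{configuration} with $s$ vertices and $m$ edges is a map $[m]\times[r]\to[s]$. Thus each
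of $m$ labelled edges has $r$ labelled \emph{slots}, and each slot holds a vertex.
The \emph{incidence graph} is the bipartite multigraph whose nodes are the vertices and the edges,
with one link for each slot. Words such as component and tree refer to this graph. The \emph{excess}
is the number of links minus the number of nodes, namely $k=qm-s$. Trees have excess $-1$,
and all other components have excess at least $0$. Call a configuration \emph{complex} if all its
components have positive excess, and \emph{simple} if its edges hold distinct sets of $r$ distinct
vertices.

Give each configuration the weight $1/(s!\,m!\,(rq)^m)$. A hypergraph corresponds to
$m!\,r!^m$ simple configurations, so
\begin{equation}\label{weight}
 \text{the connected simple configurations have total weight }\ \frac{(r-2)!^m}{s!}\,C_r(s,k+1).
\end{equation}
Let $K(s,m)$ be the total weight of the complex configurations. This is the quantity that we can
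compute exactly.

\subsection{Parameters}

The two functions
\[
 A(X)=e^X-1-X\qquad\text{and}\qquad B(Y)=\frac{(1+Y)^r-1-rY}{rq}
\]
will describe the vertices and the edges of the core. Given $0<\rho<1$, write $\Psi=\Psi_r(\rho)$
and set
\begin{gather*}
 x=-\log(1-\rho),\qquad y=e^x-1=\frac{\rho}{1-\rho},\qquad u=\frac{qx}{e^{qx}-1},\\
 \eta=1-u,\qquad D=y\Psi,\qquad \delta=\frac{D}{xy}.
\end{gather*}
The definition of $\Psi_r$ and the relation $u(1+y)^q=u+qx$ give
\begin{equation}\label{id1}
 ry(\Psi+1)=u\bigl((1+y)^r-1\bigr)=qx(1+y)+uy.
\end{equation}
Hence $uB(y)=y(\Psi+\eta)/q$ and $xy-A(x)=x(1+y)-y=y(r\Psi+\eta)/q$. Subtracting, we obtain the
first of the identities
\begin{equation}\label{id2}
 xy-A(x)-uB(y)=D,\qquad A'(x)=y,\qquad uB'(y)=x;
\end{equation}
the other two are the definitions of $y$ and $u$. As $\rho\to0$, using \eqref{coth} and
$z\coth z=1+z^2/3+O(z^4)$ for $\Psi$, we have
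\begin{equation}\label{asy}
 x\sim y\sim\rho,\qquad \eta\sim\frac{q\rho}{2},\qquad \Psi\sim\frac{q\rho^2}{12}\sim\frac{\eta^2}{3q},
 \qquad \delta\sim\frac{\eta}{6}.
\end{equation}

\subsection{Main steps}

We work along a sequence of triples $(s,k,\rho)$ satisfying the following condition.
Theorem~\ref{thenum} needs only the case $k=s\Psi$; the extra freedom is for Theorem~\ref{thprob}.

\begin{assumption}\label{A}
The numbers $s$, $k$ and $m=(s+k)/q$ are positive integers, $k\to\infty$, $\rho\to0$, and
$(k-s\Psi)/\sqrt k$ tends to a finite limit $\xi$.
\end{assumption}

This implies that $k\sim s\Psi$, and so, by \eqref{asy},
\begin{equation}\label{seta}
 s\eta^2\sim 3qk\to\infty.
\end{equation}
Set
\[
 M=\frac1s\left(\frac{k}{eD}\right)^k\frac{e^{su/q}}{u^m}.
\]

\begin{proposition}\label{pmain}
Under Assumption~\ref{A}, $K(s,m)\sim\frac{\sqrt6\,q}{4\pi}e^{-3\xi^2/4}M$.
\end{proposition}

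\begin{proposition}\label{pbad}
Under Assumption~\ref{A}, the complex configurations with $s$ vertices and $m$ edges that
are disconnected or not simple have total weight $o(M)$.
\end{proposition}

A connected configuration of positive excess is complex. Hence these two results and
\eqref{weight} show that, under Assumption~\ref{A},
\begin{equation}\label{master}
 C_r(s,k+1)\sim\frac{s!}{(r-2)!^m}\cdot\frac{\sqrt6\,q}{4\pi s}\,e^{-3\xi^2/4}
 \left(\frac{k}{eD}\right)^k\frac{e^{su/q}}{u^m}.
\end{equation}
Both theorems will follow from this formula.

\section{Cores and trees}\label{sec_exact}

The generating function of a class of configurations is the sum of their weights, each multiplied
by $w^m$. The weights are exponential in both vertices and edges, so the product and set rules for
labelled structures apply; see~\cite[Chapter~II]{FS}. Let
$K_k(w)=\sum_m K(qm-k,m)w^m$ be the generating function of the complex configurations of excess $k$,
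and let $U=U(w)$ be the power series with $U=we^U$.

\begin{lemma}\label{lexact}
For $k\ge1$ we have $K_k(w)=e^{-kU/q}g_k(U)$, where $g_k(U)=\sqrt{1-U}\,f_k(U)$ and
\begin{equation}\label{fk}
 f_k(U)=\sum_{a,b\ge0}\frac{(k+a+b)!}{a!\,b!}\,U^b\,\bigl[(XY)^{k+a+b}\bigr]A(X)^aB(Y)^b.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the generating function of trees rooted at a vertex. Such a tree consists of the root
and a set of edges, each of which holds the root in one of its $r$ slots and carries a rooted tree
in each of the other $q$. Thus $T=\exp(wT^q/q)$, which gives $wT^q=U$ and $T=e^{U/q}$.

Consider a configuration of excess $k\ge0$ with no tree components. Repeatedly deleting nodes of
degree $1$ from the incidence graph leaves its \emph{core}. Suppose that the core has $a$ vertices, $b$
edges and $L$ links. The deletions preserve the excess, so $L=k+a+b$. The configuration is
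determined by the following data, which may be chosen freely.
\begin{itemize}
\item[(i)] A set of $a$ rooted trees, whose roots are the core vertices. This contributes $T^a/a!$.
\item[(ii)] A set of $b$ core edges, each with some number $d\ge2$ of core slots and a rooted tree in
each of its other slots, with $L$ core slots in all. If $Y$ marks core slots, then one such edge
contributes $\frac{w}{rq}\sum_{d\ge2}\binom rd Y^dT^{r-d}=UT\,B(Y/T)$. So the set contributes
$U^bT^{b-L}[Y^L]B(Y)^b/b!$.
\item[(iii)] A map from the $L$ core slots to the $a$ core vertices taking each value at least twice.
There are $L!\,[X^L]A(X)^a$ of these.
\end{itemize}
Multiplying and summing over $a$ and $b$, we find that the configurations of excess $k$
with no tree components have generating function $T^{-k}f_k(U)$.

When $k=0$, the inequalities $L\ge2a$ and $L\ge2b$ force $a=b$, and so
$f_0(U)=\sum_b\binom{2b}{b}(U/4)^b=(1-U)^{-1/2}$. A configuration with no tree components splits
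uniquely into its components of excess $0$ and a complex configuration.
Hence $T^{-k}f_k(U)=f_0(U)K_k(w)$, as required.
\end{proof}

Lagrange inversion (substitute $w=Ue^{-U}$ in Cauchy's formula) says that
$[w^m]\Phi(U(w))=[U^m](1-U)e^{mU}\Phi(U)$ for every power series $\Phi$. Thus, whenever $s=qm-k$,
\begin{equation}\label{lagr}
 [w^m]\,e^{-kU/q}R(U)=[U^m]\,(1-U)e^{sU/q}R(U)
\end{equation}
for every power series $R$. Taking $R=g_k$ gives a formula for $K(s,m)$. From now on we
regard $U$ as an independent complex variable.

\section{The saddle-point argument}\label{sec_saddle}

In this section and the next, Assumption~\ref{A} is in force, and inequalities are asserted for all
sufficiently late terms of the sequence. We write $c$ for positive constants depending only on $r$.

Let
\[
 h(X,Y,U)=\frac{A(X)+UB(Y)}{XY}
 =\sum_{d\ge2}\frac{X^{d-1}}{d!\,Y}+\sum_{d=2}^r\binom rd\frac{UY^{d-1}}{rq\,X}.
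\]
All coefficients here are positive. By \eqref{id2} and the formula for $uB(y)$, at the point $(x,y,u)$ we have
\begin{equation}\label{saddle}
 1-h=X\frac{\partial h}{\partial X}=Y\frac{\partial h}{\partial Y}=\delta
 \quad\text{and}\quad
 U\frac{\partial h}{\partial U}=\kappa\delta,\quad\text{where }\ \kappa=\frac{\Psi+\eta}{q\Psi}.
\end{equation}
Parametrize the torus through this point by
\[
 X=xe^{i(\psi-\phi)},\qquad Y=ye^{i(\psi-2\phi)},\qquad U=ue^{i\theta},
 \qquad \psi,\phi,\theta\in[-\pi,\pi].
\]
The substitution in the angles has determinant $-1$, so it preserves the uniform measure on the torus.
Write the terms of $h$ as $h_\nu e^{i\omega_\nu}$ with $h_\nu>0$. The phase $\omega_\nu$ of the term of
index $d$ is
\begin{equation}\label{phases}
 (d-2)\psi+(3-d)\phi\qquad\text{or}\qquad \theta+(d-2)\psi+(3-2d)\phi,
\end{equation}
in the first and second sums, respectively. Put
\[
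 Z=\frac{1-h(X,Y,U)}{\delta}=1+\frac1\delta\sum_\nu h_\nu(1-e^{i\omega_\nu}).
\]
Every summand has non-negative real part. Keep only the terms $X/(2Y)$ and $X^2/(6Y)$, whose phases
are $\phi$ and $\psi$ and whose moduli are $\Theta(1)$ and $\Theta(\delta)$. This gives
\begin{equation}\label{Zbound}
 |Z|\ge\operatorname{Re}Z\ge1+c\bigl(\psi^2+\phi^2/\delta\bigr)
\end{equation}
on the whole torus. We also have
\begin{equation}\label{Ubound}
 |1-U|\le\eta+|\theta|\qquad\text{and}\qquad \bigl|e^{s(U-u)/q}\bigr|\le e^{-cs\theta^2}.
\end{equation}

For $|v|+|z|<1$ and $j\ge0$,
\[
 \sum_{a,b\ge0}\frac{(j+a+b)!}{a!\,b!}\,v^az^b=j!\,(1-v-z)^{-j-1}.
\]
Express each coefficient in \eqref{fk} as an average over $\psi$ and $\phi$, and apply this identity with
$v=A(X)/(XY)$ and $z=UB(Y)/(XY)$. This is legitimate, since $|v|+|z|\le h(x,y,u)=1-\delta$.
We find that $f_j$ converges in a disc of radius greater than $u$, and that it is the average of
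$j!\,(XY)^{-j}(1-h)^{-j-1}$. As $xy\delta=D$, for every $j\ge1$ we obtain
\begin{equation}\label{gint}
 g_j(U)=\frac{j!\,\sqrt{1-U}}{(2\pi)^2\,\delta D^j}
 \int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}e^{-ij(2\psi-3\phi)}Z^{-j-1}\dd\psi\dd\phi.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pmain}]
By Lemma~\ref{lexact}, \eqref{lagr}, \eqref{gint} and Cauchy's formula,
\begin{equation}\label{Kint}
 K(s,m)=\frac{k!\,e^{su/q}}{D^ku^m}\cdot\frac{\eta^{3/2}}{(2\pi)^3\delta}
 \int_{[-\pi,\pi]^3}I\dd\psi\dd\phi\dd\theta,
\end{equation}
where
\[
 I=\left(\frac{1-U}{\eta}\right)^{3/2}
 \exp\left(\frac{s(U-u)}{q}-im\theta-ik(2\psi-3\phi)\right)Z^{-k-1}.
\]
Substitute
\[
 \psi=\frac{\alpha}{\sqrt k},\qquad \phi=\frac{\beta\sqrt\delta}{\sqrt k},\qquad
 \theta=\frac{\gamma\eta}{\sqrt k}.
\]
The domain of $(\alpha,\beta,\gamma)$ eventually contains every bounded set. By \eqref{Zbound},
\eqref{Ubound} and \eqref{seta}, and since $(1+z/k)^k\ge(1+z/2)^2$ for $z\ge0$ and $k\ge2$,
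\[
 |I|\le(1+|\gamma|)^{3/2}e^{-c\gamma^2}\bigl(1+c(\alpha^2+\beta^2)\bigr)^{-2}.
\]
This bound is integrable over $\RR^3$, so it is enough to find the limit of $I$ with
$\alpha$, $\beta$ and $\gamma$ fixed.

We first expand $Z$. By \eqref{saddle} and the chain rule,
\[
 \ell=\frac1\delta\sum_\nu h_\nu\omega_\nu=2\psi-3\phi+\kappa\theta.
\]
Since $\kappa\eta\to3$ by \eqref{asy}, we have $\sqrt k\,\ell\to2\alpha+3\gamma$.
For the higher-order terms we use \eqref{asy} and \eqref{phases}.
\begin{itemize}
\item The two terms with $d=2$ have total modulus $1+o(1)$, and their phases are $(\pm\beta+o(1))\sqrt{\delta/k}$.
\item The terms with $d=3$ have total modulus $x^2/(6y)+(r-2)uy^2/(6x)\sim q\rho/6\sim2\delta$,
and their phases are $(\alpha+o(1))/\sqrt k$.
\item The terms with $d\ge4$ have phases $O(d/\sqrt k)$, and $\sum d^3h_\nu=O(\rho^2)=o(\delta)$ over these terms.
\end{itemize}
Hence $(k/\delta)\sum h_\nu\omega_\nu^2\to\beta^2+2\alpha^2$ and $(k/\delta)\sum h_\nu|\omega_\nu|^3\to0$.
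It follows that $Z=1-i\ell+(\beta^2+2\alpha^2+o(1))/(2k)$, and so
\[
 Z^{-k-1}=\exp\Bigl(ik\ell-\tfrac12\bigl(\beta^2+2\alpha^2+(2\alpha+3\gamma)^2\bigr)+o(1)\Bigr).
\]
Next, $(1-U)/\eta\to1$ and, by \eqref{seta},
\[
 s(U-u)/q=isu\theta/q-3\gamma^2/2+o(1).
\]
The linear terms in the exponent of $I$ therefore add up to $i$ times
\[
 \theta\left(\frac{su}{q}-m+k\kappa\right)=\frac{\theta\eta}{q\Psi}(k-s\Psi)
 =\gamma\cdot\frac{\eta^2}{q\Psi}\cdot\frac{k-s\Psi}{\sqrt k}\to3\xi\gamma.
\]
Collecting the quadratic terms, we conclude that
\[
 I\to\exp\bigl(3i\xi\gamma-\beta^2/2-3(\alpha+\gamma)^2-3\gamma^2\bigr).
\]
The integral of this limit over $\RR^3$ is $(2\pi)^{3/2}e^{-3\xi^2/4}/6$, and the Jacobian of our
substitution is $\eta\sqrt\delta\,k^{-3/2}$. Inserting these into \eqref{Kint}, and using Stirling's formula and
$\delta\sim\eta/6$, we obtain
\[
 K(s,m)\sim\left(\frac{k}{eD}\right)^k\frac{e^{su/q}}{u^m}\cdot\frac{\eta^2}{2\pi\sqrt6\,k}\,e^{-3\xi^2/4}.
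\]
The result follows, since $\eta^2/k\sim3q/s$.
\end{proof}

\section{Connectedness and simplicity}\label{sec_bad}

\begin{proof}[Proof of Proposition~\ref{pbad}]
We begin with two upper bounds. For $j\ge1$,
\[
 \int_{\RR^2}\bigl(1+c(\psi^2+\phi^2/\delta)\bigr)^{-j-1}\dd\psi\dd\phi=\frac{\pi\sqrt\delta}{cj}.
\]
So \eqref{Zbound}--\eqref{gint} and $\eta=O(\delta)$ give
\begin{equation}\label{gbound}
 |g_j(ue^{i\theta})|=O\Bigl((j-1)!\,D^{-j}(1+|\theta|/\eta)^{1/2}\Bigr),
\end{equation}
uniformly in $j\ge1$ and $|\theta|\le\pi$.

Suppose that $R$ is analytic on $|U|\le u$, with $|R(ue^{i\theta})|\le\Lambda(1+|\theta|/\eta)$, and
let $s'\in\{s,s+1\}$ and $m'\in\{m-1,m\}$. By Cauchy's formula and \eqref{Ubound},
\begin{align}
 [U^{m'}](1-U)e^{s'U/q}R(U)
 &=O\left(\frac{\Lambda\eta\,e^{su/q}}{u^m}\int_\RR(1+|\theta|/\eta)^2e^{-cs\theta^2}\dd\theta\right)\notag\\
 &=O\left(\frac{\Lambda\eta\,e^{su/q}}{u^m\sqrt s}\right)
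 =O\left(\frac{\Lambda D^k}{(k-1)!}\,M\right).\label{Rbound}
\end{align}
Here we used \eqref{seta} in both of the last two steps, and Stirling's formula in the last.

A disconnected complex configuration of excess $k$ is the disjoint union of two complex configurations,
of excesses $j$ and $k-j$ for some $1\le j\le k-1$. The total weight of these configurations is
thus at most $[w^m]\sum_jK_j(w)K_{k-j}(w)$. Apply Lemma~\ref{lexact}, \eqref{lagr} and \eqref{Rbound} with
$R=\sum_jg_jg_{k-j}$. Since
\[
 \sum_{j=1}^{k-1}(j-1)!\,(k-j-1)!=(k-2)!\sum_{j=0}^{k-2}\binom{k-2}{j}^{-1}=O\bigl((k-2)!\bigr),
\]
by \eqref{gbound} we may take $\Lambda=O((k-2)!\,D^{-k})$. So this weight is $O(M/k)$.

It remains to consider connected configurations that are not simple. If some edge holds
the same vertex in two slots, put a new vertex $s+1$ into one of these slots instead. The
result is connected and has excess $k-1$, and it arises from at most $q$ original configurations.
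The total weight in this case is therefore at most $q(s+1)K(s+1,m)$.

Otherwise, two edges hold the same $r$-set. Delete one of them, and renumber the later edges.
The result is connected and has excess $k-q$, and it arises from at most $m^2r!$ original configurations.
The total weight in this case is therefore at most $m(r-2)!\,K(s,m-1)$.

Finally, apply \eqref{lagr}, \eqref{gbound} and \eqref{Rbound} with $R=g_{k-1}$ and with $R=g_{k-q}$. This gives
\[
 K(s+1,m)=O(MD/k)\qquad\text{and}\qquad K(s,m-1)=O\bigl(M(D/k)^q\bigr).
\]
Since $D/k\sim\rho/s$ and $m=O(s)$, the two cases together contribute $O(\rho M)=o(M)$.
\end{proof}

\section{Proof of Theorem~\ref{thenum}}\label{sec_enum}

\begin{proof}[Proof of Theorem~\ref{thenum}]
With $k=t-1$ we have $\Psi=k/s\to0$, so $\rho\to0$ and Assumption~\ref{A} holds with $\xi=0$.
Since $k/D=s/y$ and $s+k=qm$, formula \eqref{master} and Stirling's formula give
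\[
 C_r(s,t)\sim\frac{\sqrt3\,q}{2\sqrt{\pi s}}\left(\frac se\right)^{qm}
 \frac{y^{s-qm}\,e^{su/q}}{\bigl((r-2)!\,u\bigr)^m}.
\]
As $\Psi+1=qm/s$ and $y/(1+y)=\rho$, the two equalities in \eqref{id1} say that
\[
 \frac{1}{(r-2)!\,u}=\frac{s\,y^q}{m\,r!}\cdot\frac{1-(1-\rho)^r}{\rho^r}
 \qquad\text{and}\qquad \frac{su}{q}=rm-\frac{sx}{\rho}.
\]
Substituting these, and noting that $ye^{-x/\rho}=\rho(1-\rho)^{(1-\rho)/\rho}$, we obtain \eqref{Cform}.

For \eqref{Pform}, let $N=\binom sr$. Since $m\sim s/q$, we have $N^m\sim(s^r/r!)^me^{-r/2}$ and
$m^2/(2N)\to\ind{r=2}$. Hence
\[
 \binom Nm\sim\frac{N^m}{m!}\,e^{-m^2/(2N)}
 \sim\frac{e^{-r/2-\ind{r=2}}}{\sqrt{2\pi s/q}}\left(\frac{es^r}{m\,r!}\right)^m,
\]
and dividing \eqref{Cform} by this gives \eqref{Pform}.
\end{proof}

\section{Proof of Theorem~\ref{thprob}}\label{sec_llt}

As in~\cite{KL02} and~\cite{BR}, we compare the probability in \eqref{llt} with an expected number of
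components. The path count at the end of the proof is also used in~\cite{BR}.

\begin{proof}[Proof of Theorem~\ref{thprob}]
Passing to a subsequence, we may assume that $a$ and $b$ converge, and we use the same letters for
their limits. From \eqref{ladef} we have $\la=qx/(1-e^{-qx})$. Hence $\rho\to0$, $\eps\sim\eta$,
$u=\la(1-\rho)^q$ and $\rho^*=\rho\Psi$. Put $k=t-1$, $m=(s+k)/q$ and $k_0=\rho^*n$. By \eqref{asy},
\[
 s\sim\rho n\sim\frac{2\eps n}{q},\qquad k\sim k_0\sim\frac{2\eps^3n}{3q^2},\qquad
 \sigma_*^2\sim5k_0,\qquad \Psi^2\sigma^2\sim\frac{k_0}{3}.
\]
Thus Assumption~\ref{A} holds with $\xi=\sqrt5\,b-a/\sqrt3$.

The expected number of components of $\Hrnp$ with $s$ vertices and nullity $t$ is
\[
 E=\binom ns C_r(s,t)\,p^m(1-p)^{\binom nr-\binom{n-s}r-m}.
\]
Since $s,m=o(n)$, we have
\begin{align*}
 \log\frac{n!}{(n-s)!}&=s\log n+n\int_0^{s/n}\log(1-z)\dd z+o(1),\\
 \left(\binom nr-\binom{n-s}r-m\right)\log(1-p)&=-\frac{\la n}{q}\int_0^{s/n}(1-z)^q\dd z+o(1).
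\end{align*}
Also $p/((r-2)!\,u)=(n(1-\rho))^{-q}$ and $n(1-\rho)D=k_0$. So \eqref{master} gives
\begin{equation}\label{E}
 E\sim\frac{\sqrt6\,q}{4\pi s}\,e^{-3\xi^2/4}\left(\frac{k}{ek_0}\right)^k
 \exp\left(n\int_0^{s/n}\chi(z)\dd z\right),
\end{equation}
where
\[
 \chi(z)=\log\frac{1-z}{1-\rho}+\frac{\la}{q}\bigl((1-\rho)^q-(1-z)^q\bigr).
\]
Now $\chi(0)=\chi(\rho)=0$ and $(1-z)\chi'(z)=\la(1-z)^q-1$. Integrating by parts,
$\int_0^\rho\chi=\int_0^\rho(1-z)\chi'(z)\dd z=\rho^*$. Uniformly for $z$ between $\rho$ and $s/n$,
\begin{equation}\label{sub}
 \la(1-z)^q=u(1+o(\rho))=1-(1+o(1))\eps,
\end{equation}
so $\chi'(z)\sim-\eps$ there. It follows that
\[
 n\int_0^{s/n}\chi(z)\dd z=k_0-(1+o(1))\frac{\eps(s-\rho n)^2}{2n}=k_0-a^2+o(1).
\]
Moreover,
\[
 k\log\frac{k}{ek_0}=-k_0+\frac{(k-k_0)^2}{2k_0}+o(1)=-k_0+\frac52b^2+o(1).
\]
Since $-\frac34\xi^2-a^2+\frac52b^2=-\frac54(a^2-2\sqrt{3/5}\,ab+b^2)$, we see from \eqref{E} that $E$ is
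asymptotic to the right-hand side of \eqref{llt}.

Given that a particular set of $s$ vertices spans a component of nullity $t$, the rest of $\Hrnp$ is a
copy of $\Hrnsp$. Therefore
\[
 (1-Q)E\le\Pr(L_1=s,\,N_1=t)\le E,
\]
where $Q$ is the probability that $\Hrnsp$ has a component with at least $s$ vertices.
The expected number of ordered pairs of vertices of $\Hrnsp$ joined by a path of length $j\ge0$ is at most
$n\bigl(\la(1-s/n)^q\bigr)^j$. By \eqref{sub}, the sum over $j$ is $O(n/\eps)$. A component with at least
$s$ vertices contains at least $s^2$ such pairs, so $Q=O(n/(\eps s^2))=O(1/(\eps^3n))=o(1)$, and \eqref{llt} follows.
\end{proof}

\end{document}
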